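\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.07in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LA}{\Lambda}
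\newcommand{\sm}{\smallsetminus}
\newcommand{\wX}{\widetilde X}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Alexander modules of arrangements and Jordan blocks]
{Alexander modules of hyperplane arrangements\\ and the size of Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a smooth complex variety with a regular map $f\colon U\to\C^\ast$. Elduque, Geske,
Herrad\'on Cueto, Maxim, and Wang asked whether the torsion of the Alexander modules of $(U,f)$ can fail
to be semisimple. We show that it can, already for complements of hyperplane arrangements. A
finite-dimensional $\Q[t^{\pm1}]$-module embeds in an Alexander module of an affine arrangement, taken
with its reduced defining polynomial, if and only if $t$ is quasi-unipotent and has no Jordan block of
size greater than one at the eigenvalue $1$. When multiplicities are allowed, every such module is a
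direct summand.

We also determine the largest size of a Jordan block in each degree and each dimension. The bound given
by mixed Hodge theory is sharp, and the extremal examples come from the Coxeter arrangements of type
$\mathrm B$. As consequences, the twisted tangent cone formula fails for arrangement complements, Milnor
fibers of arrangements carry arbitrarily long Massey products along a class of degree one, and Suciu's
question on the strong formality of graphic arrangements has a negative answer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A nowhere vanishing regular function on a smooth complex variety determines an infinite cyclic cover.
The deck transformation acts on the torsion of the homology of this cover, and the resulting operator,
the \emph{monodromy}, is known to be semisimple in many situations. Complements of hyperplane
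arrangements seem an unlikely place for semisimplicity to fail: they are formal, and the monodromy of
the Milnor fibration of a central arrangement has finite order. We show that it nevertheless fails there
as much as the known constraints permit. Arrangements realize Jordan blocks of every size at every root
of unity other than $1$ (Theorem~\ref{thmx:real}), and they do so in the lowest degree that Hodge theory
allows (Theorem~\ref{thmx:size}). Their finite abelian covers are thus arbitrarily far from being formal
(Corollary~\ref{corx:formal}).

\subsection{Alexander modules and their monodromy}
Let $U$ be a smooth connected quasi-projective variety of dimension $n$, and let $f\colon U\to\C^\ast$ be
a regular map that is surjective on fundamental groups. The rational homology groups $H_k(U^f)$ of the
cover $U^f=\{(x,\tau)\in U\times\C: f(x)=e^\tau\}$ are finitely generated modules over
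$\LA=\Q[t^{\pm1}]$, the \emph{Alexander modules} of $(U,f)$. By a \emph{Jordan block of $(U,f)$ in degree
$k$} we mean a Jordan block of $t$ on the complexified $\LA$-torsion of $H_k(U^f)$. These blocks satisfy
three constraints.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3em,itemsep=2pt]
\item \label{M1} Their eigenvalues are roots of unity \cite[Prop.~1.4]{BLW}.
\item \label{M2} If $U$ is formal, the blocks at the eigenvalue $1$ have size one \cite[Thm.~6.1]{KP}.
By Brieskorn's theorem \cite{Br}, this applies to arrangement complements.
\item \label{M3} Blocks occur only in degrees $k\le 2n-2$, and have size at most
$1+\lfloor\tfrac12\min\{k,2n-2-k\}\rfloor$. Indeed, the torsion of $H_k(U^f)$ has a mixed Hodge structure
with weights between $-\min\{2k,2n-2\}$ and $-k$, and the logarithm of a unipotent power of $t$ lowers
weights by two \cite[Thms.~1.0.2 and~1.0.4]{EGHMW}.
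\end{enumerate}

All blocks have size one when $k\le1$ or $f$ is proper \cite{EGHMW}, when $f$ is the reduced equation of an
affine hypersurface transversal at infinity \cite{Max}, and when $U$ is strongly formal in the sense of
Kohno and Pajitnov \cite{KP,Paj}; see \cite[Prop.~6.7]{Su}. The problem of whether larger blocks exist at
all was posed in \cite[Question~2]{EGHMW}. Elduque and Herrad\'on Cueto record that no example was known,
and they single out the case of an affine arrangement with its reduced defining polynomial
\cite[\S\S1 and~5.1]{EH}. As explained in \cite[\S1]{EH}, the closest earlier examples fall outside this
setting. In one, due to Libgober, the map to the circle is only continuous. In the other, the variety is
singular \cite{EHMW}.

\subsection{Arrangement complements}
Let $\A$ be an affine arrangement in $\C^n$, with complement $U$ and equations $\alpha_H$. Every
homomorphism $\pi_1(U)\to\Z$ is induced by a function $f=\prod_H\alpha_H^{m_H}$ with integer
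\emph{multiplicities} $m_H$. The classical Alexander modules of $\A$ are those of the \emph{reduced
defining polynomial}, for which all $m_H=1$. Our main result says that \ref{M1} and \ref{M2} are the only
general restrictions.

\begin{theoremx}[see Theorem~\ref{thm:real}]
\label{thmx:real}
For a $\LA$-module $P$ of finite dimension over $\Q$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em,itemsep=2pt]
\item \label{A1} The eigenvalues of $t$ on $P$ are roots of unity, and its Jordan blocks at the
eigenvalue $1$ have size one.
\item \label{A2} $P$ is a direct summand of an Alexander module of an arrangement with multiplicities.
\item \label{A3} $P$ is a submodule of an Alexander module of an essential affine arrangement with its
reduced defining polynomial.
\end{enumerate}
In particular, the classical Alexander modules of arrangements have arbitrarily large Jordan blocks at
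every root of unity $\zeta\ne1$.
\end{theoremx}

\noindent All our arrangements are explicit and defined over $\Z$. Part~\ref{A3} is the harder one, and
there we obtain only a lower bound for the size of the blocks (see Question~\ref{q:end}).

\subsection{The size of the blocks}
The bound \ref{M3} roughly halved an earlier one of Budur, Liu, and Wang \cite{BLW}. It cannot be improved
further.

\begin{theoremx}[see Theorem~\ref{thm:coxeter} and Corollary~\ref{cor:sharp}]
\label{thmx:size}
Let $0\le k\le 2n-2$. The largest size of a Jordan block in degree $k$, among all pairs $(U,f)$ of
dimension $n$, is exactly
\[
1+\big\lfloor\tfrac12\min\{k,\,2n-2-k\}\big\rfloor .
\]
For $k<n$ it is attained by an arrangement complement. For $k=2m$ and $n=2m+1$ it is attained by the
projectivized complement of the Coxeter arrangement of type $\mathrm B_{2m+2}$.
\end{theoremx}

\noindent Thus semisimplicity first fails in degree two and dimension three, and the arrangement
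$\mathrm B_4$ provides an example.

\subsection{Consequences for formality}
Our starting point was Suciu's study \cite{Su} of the relation between Jordan blocks and the formality of
finite abelian covers. Write $\VV^k_j(U)$ for the set of characters $\rho$ with
$\dim H^k(U;\C_\rho)\ge j$. Write $\RR^k_j(U,\rho)$ for the set of $\omega\in H^1(U;\C)$ such that
$(H^\bullet(U;\C_\rho),\omega\cup-)$ has cohomology of dimension at least $j$ in degree $k$. The tangent
cone to $\VV^k_j(U)$ at $\rho$ is contained in $\RR^k_j(U,\rho)$ \cite{Lib}, and Suciu proves that the two
are equal when $U$ is strongly formal \cite[Thm.~5.7]{Su}. He finds arrangements that are not strongly
formal, but none for which this \emph{twisted tangent cone formula} fails. He also shows that the graphic
arrangement of a chordal graph is strongly formal exactly when the graph contains no $K_4$, and asks
whether the absence of $K_4$ suffices for every graph \cite[Question~7.13]{Su}.

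\begin{corollaryx}[see Corollaries~\ref{cor:graph}, \ref{cor:cone}, and~\ref{cor:milnor}]
\label{corx:formal}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item There is a graph on six vertices, containing no $K_4$, whose graphic arrangement has a complement
that is not strongly formal.
\item The twisted tangent cone formula fails in degree two for the arrangement $\mathrm B_4$. There are
also an arrangement complement $U$, a character $\rho$ of order two, and a degree $k$ such that
$\RR^k_1(U,\rho)=H^1(U;\C)$, although $\VV^k_1(U)$ is a proper subvariety of the character torus.
\item For every $r$, the Milnor fiber of some central arrangement carries a nonvanishing Massey product
$\langle\eta,\dots,\eta,a\rangle$ of length greater than $r$, with $\eta$ of degree one.
\end{enumerate}
\end{corollaryx}

\noindent The products in (iii) are the restricted ones of \cite{LMW} and \cite[\S2.1]{Su}, formed with a
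fixed cocycle representing $\eta$. Non-formal Milnor fibers of arrangements were found by Zuber \cite{Zu}
and Suciu \cite{Su-a}. Classical Massey products of arbitrary length are known on the Milnor fibers of
certain weighted homogeneous polynomials that do not define arrangements \cite{Su-b}.

\subsection{The method}
The first ingredient is a subdivision lemma. Introduce a new variable $u$, and replace a hyperplane
$\ell=0$ by the two hyperplanes $u=0$ and $u=\ell$. For matroids this is a series extension, and
analytically it is Euler's beta integral, the simplest case of the convolutions studied in \cite{Ka}. The
twisted cohomology of the new complement is the cohomology of the old space \emph{relative} to $\ell=0$.
So the relative cohomology of a pair of arrangements, familiar from the theory of periods \cite{Du},
occurs as the twisted cohomology of a single arrangement. In particular the logarithm occurs, with its
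unipotent monodromy. This gives Theorem~\ref{thmx:real}\ref{A2} and Theorem~\ref{thmx:size}.

These examples use multiplicities that vanish or cancel, which cannot happen for a defining polynomial.
The second ingredient is therefore a mechanism that does not depend on the multiplicities. When these are
positive, a vanishing theorem prevents any class below the top degree from surviving a deformation of the
local system. On the other hand, the obstruction of order $j$ raises weights by $2j$. A gap in the weights
then delays the first obstruction, and so forces a large Jordan block. We produce arbitrarily wide gaps
from Beilinson's description of truncated path spaces by relative homology.

\subsection{Organization and notation}
Section~\ref{sec:setup} collects the operations on arrangements that we use. Section~\ref{sec:log} treats
the examples built from the logarithm and proves Theorem~\ref{thmx:size}. Section~\ref{sec:positive}
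treats positive multiplicities, and \S\ref{sec:real} proves Theorem~\ref{thmx:real} and
Corollary~\ref{corx:formal}. We write $\Phi_d$ for the $d$-th cyclotomic polynomial and $W_\bullet$ for
the weight filtration. Coefficients are rational unless indicated.

\section{Setup and three operations}
\label{sec:setup}

This section explains how we detect Jordan blocks (\S\ref{subsec:coeff}). It then describes the effect on
Alexander modules of products and polarization (\S\ref{subsec:prod}) and of subdivision
(\S\ref{subsec:subdiv}). From now on $f$ need not be surjective on fundamental groups, unless we say so.

\subsection{Local coefficients}
\label{subsec:coeff}
For a $\LA$-module $E$, let $E_f$ be the pullback by $f$ of the local system on $\C^\ast$ with fiber $E$
and monodromy $t$. We drop the subscript when $f$ is understood. We let $t$ act on $U^f$ by the generator
of the deck group for which $\Hom_\LA(C_\bullet(U^f),E)$ computes $H^\bullet(U;E_f)$.

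Given a root of unity $\zeta$, make $R=\C[[s]]$ a flat $\LA$-algebra by $t\mapsto\zeta e^s$, and put
\[
\hH_k(U)=H_k(U^f)\otimes_\LA R .
\]
We use the same notation for subspaces of $U$. Jordan blocks of size $e$ at $\zeta$ in degree $k$
correspond to summands $R/s^e$ of $\hH_k(U)$. The local system $(R/s)_f$ has rank one, with character
$\gamma\mapsto\zeta^{f_\ast\gamma}$. For every $R$-module $E$ there is a natural exact sequence
\begin{equation}
\label{eq:uct}
0\to\Ext^1_R(\hH_{k-1}(U),E)\to H^k(U;E)\to\Hom_R(\hH_k(U),E)\to0 .
\end{equation}

\begin{lemma}
\label{lem:detect}
Suppose that $a\in H^k(U;R/s)$ lifts to $H^k(U;R/s^r)$. Then $(U,f)$ has a Jordan block of size at least
$r$ at $\zeta$ in degree $k$, provided that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item \label{d1} The class $a$ is nonzero on some torsion element of $\hH_k(U)$.
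\item \label{d2} The class $a$ is nonzero, $H_k(U^f)$ is a torsion module, and $H^{k-1}(U;R/s)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case \ref{d1}, the lift of $a$ maps the torsion of $\hH_k(U)$ onto $R/s^r$. In case \ref{d2},
sequence~\eqref{eq:uct} and Nakayama's lemma give $\hH_{k-1}(U)=0$. Hence $a$ is a nonzero homomorphism
on $\hH_k(U)$, and \ref{d1} applies.
\end{proof}

\subsection{Products and polarization}
\label{subsec:prod}
Let $U\subseteq\C^n$ be an arrangement complement. It has the homotopy type of a complex of dimension at
most $n$, so $H_n(U^f)$ is free. Call $(U,f)$ \emph{concentrated} if $H_q(U^f)$ is torsion for $q<n$ and
$\chi(U)\ne0$. In this case $H_n(U^f)\ne0$, and we put
\[
T(U,f)=H_{n-1}(U^f).
\]
For example, let $L_e=\big(\C\sm\{1,\dots,e\},\prod_{c=1}^e(y-c)\big)$. For $e\ge2$ this pair is
concentrated, and $T(L_e)=\LA/(t-1)$. The next lemma is well known.

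\begin{lemma}
\label{lem:vanish}
If $\A$ is essential and all $m_H>0$, then $H_q(U^f)$ is torsion for $q<n$.
\end{lemma}

\begin{proof}
By \cite{CDO}, a rank-one local system on $U$ has cohomology only in degree $n$ if, for each dense flat
$Y$ of the projective closure of $\A$ that lies at infinity, the product of the monodromies around the
hyperplanes through $Y$ differs from $1$. For the character $\lambda^{f_\ast}$ this product is
$\lambda^{-\sum m_H}$, summed over the $H\in\A$ whose closure does not contain $Y$. The sum is positive
because $\A$ is essential. So the criterion applies whenever $\lambda$ is not a root of unity.
\end{proof}

The chain complex of $(U_1\times U_2)^{f_1f_2}$ is the tensor product over $\LA$ of those of $U_1^{f_1}$
and $U_2^{f_2}$. Since $\LA$ is a principal ideal domain, the K\"unneth sequence splits, and
\begin{equation}
\label{eq:kunneth}
\bigoplus_{p+q=k}H_p(U_1^{f_1})\otimes_\LA H_q(U_2^{f_2})
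\quad\text{is a direct summand of}\quad H_k\big((U_1\times U_2)^{f_1f_2}\big),
\end{equation}
with torsion complement. Part~\ref{p2} below is the polarization of Denham and Suciu \cite{DS}, in affine
form.

\begin{lemma}
\label{lem:product}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item \label{p1} A product of two concentrated pairs is concentrated, and
$T(U_1,f_1)\oplus T(U_2,f_2)$ is a direct summand of $T(U_1\times U_2,f_1f_2)$.
\item \label{p2} Let $(U,f)$ be concentrated, with $\A$ essential and each $m_H$ either equal to $1$ or at
least $3$. Then $T(U,f)$ is a direct summand of $T(U',f')$ for a concentrated pair in which $f'$ is the
reduced defining polynomial of an essential arrangement.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{p1} follows from \eqref{eq:kunneth}, as the top homology of each factor is free and nonzero.
For~\ref{p2}, introduce a variable $y_H$ for each $H$ with $m_H\ge3$, and put
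\[
f'=\prod_{H\in\A}\Big(\alpha_H\prod_{c=1}^{m_H-1}(y_H-c\,\alpha_H)\Big).
\]
This polynomial is reduced and defines an essential arrangement. The coordinates $y_H/\alpha_H$ identify
$(U',f')$ with the product of $(U,f)$ and the pairs $L_{m_H-1}$ with $m_H\ge3$. Now apply~\ref{p1}.
\end{proof}

\subsection{Subdivision}
\label{subsec:subdiv}
Let $X$ be a smooth variety with a regular map $h\colon X\to\C^\ast$. Let $\ell_1,\dots,\ell_b$ be regular
functions on $X$ that are \emph{transverse}: at each point, those that vanish have linearly independent
differentials. Let $B=\{\ell_1\cdots\ell_b=0\}$, and let $\iota\colon X\sm B\to X$ be the inclusion. The
\emph{subdivision} of $X$ along these functions is
\[
\wX=\{(x,u)\in X\times\C^b : u_v\ne0 \text{ and } u_v\ne\ell_v(x)\text{ for all }v\}.
\]
If $X$ is an arrangement complement and the $\ell_v$ are affine-linear, then $\wX$ is again an arrangement
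complement. For integers $\mu_v,\mu'_v$, define maps to $\C^\ast$ by
\[
f=h\prod_v u_v^{\mu_v}(u_v-\ell_v)^{\mu'_v}\quad\text{on }\wX,\qquad
Q=h\prod_v\ell_v^{\mu_v+\mu'_v}\quad\text{on }X\sm B .
\]

\begin{lemma}
\label{lem:subdiv}
Suppose that $\zeta^{\mu_v}\ne1$ for all $v$. For finitely generated $R$-modules $E$ there are
isomorphisms, natural in $E$,
\[
H^{q+b}(\wX;E_f)\cong H^q(X;\iota_!E_Q).
\]
They commute with restriction to smooth locally closed subvarieties of $X$ on which the $\ell_v$ remain
transverse. For $E=R/s$ they commute, up to sign, with external products.
\end{lemma}

\begin{proof}
Let $\pi\colon\wX\to X$ be the projection. We show that $R\pi_\ast E_f\cong\iota_!E_Q[-b]$.

Over $X\sm B$, the substitution $u_v=\ell_v\tau_v$ identifies $\wX$ with
$(X\sm B)\times(\C\sm\{0,1\})^b$, and $f$ with $Q\prod_v\tau_v^{\mu_v}(\tau_v-1)^{\mu'_v}$. The cohomology
of the $v$-th factor $\C\sm\{0,1\}$ is computed by the map
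\[
\big(t^{\mu_v}-1,\ t^{\mu'_v}-1\big)\colon E\longrightarrow E\oplus E .
\]
Since $t^{\mu_v}-1$ is a unit of $R$, this map is injective with cokernel $E$. Treating the factors one at
a time gives $\iota^\ast R\pi_\ast E_f\cong E_Q[-b]$.

Now let $x\in B$, and choose local coordinates at $x$ that include the $\ell_v$ vanishing there. The
preimage of a small polydisk is a product. For each such $v$, one of its factors is
\[
\{(u_v,\ell_v): |\ell_v|<\varepsilon,\ u_v\ne0,\ u_v\ne\ell_v\}.
\]
By radial scaling, the map $(u_v,u_v-\ell_v)$ is a homotopy equivalence from this factor to $(\C^\ast)^2$.
So, up to homotopy, the preimage has a circle factor with monodromy $t^{\mu_v}$, and its cohomology
vanishes. Thus $R\pi_\ast E_f$ has zero stalks along $B$, as claimed.

The compatibilities concern maps between sheaves that are extended by zero from $X\sm B$. They may
therefore be checked over $X\sm B$, where $\pi$ is the projection of a product.
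\end{proof}

\section{Jordan blocks from the logarithm}
\label{sec:log}

In this section we subdivide with exponents $(\mu_v,\mu'_v)=(1,-1)$. Then $Q=h$, and the right side of
Lemma~\ref{lem:subdiv} is the relative cohomology $H^q(X,B;E_h)$. We compute it for a family carrying
powers of a logarithm (\S\ref{subsec:kummer}), and apply the result to graphic arrangements
(\S\ref{subsec:graphic}) and to Coxeter arrangements (\S\ref{subsec:coxeter}).

\subsection{A family of pairs}
\label{subsec:kummer}
Let $C$ be a smooth connected curve, let $c\in\C$, and let $\sigma_0,\sigma_1\colon C\to\C\sm\{c\}$ be
regular maps that are nowhere equal. Put $\kappa=(\sigma_1-c)/(\sigma_0-c)$. For $m\ge0$, and for $N\ge1$
with $\zeta^N=1$, let
\[
X=C\times(\C\sm\{c\})^m,\qquad
B=\bigcup_{i=1}^m\{w_i=\sigma_0(z)\}\cup\{w_i=\sigma_1(z)\},\qquad h=\kappa(z)^N ,
\]
where $(z,w_1,\dots,w_m)$ denotes a point of $X$.

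The homology of the pair $(\C\sm\{c\},\{\sigma_0(z),\sigma_1(z)\})$ lies in degree one. It has a basis
consisting of a path from $\sigma_0(z)$ to $\sigma_1(z)$ and a circle around $c$. When $z$ runs along a
loop $\gamma$, the path changes by $\kappa_\ast\gamma\in\Z$ times the circle. So $\gamma$ acts on the dual
space $V\cong\C^2$ by $J^{\kappa_\ast\gamma}$, for a unipotent $J\ne1$. The image of $\log J$ is the image
of $H^0(\{\sigma_0(z),\sigma_1(z)\};\C)$ in $V$. Let $\alpha$ span this line.

The operator $D=\log(J^{\otimes m})$ satisfies $D^{m+1}=0$ and $D^m=m!\,(\log J)^{\otimes m}$. So the image
of $D^m$ is spanned by $\alpha^{\otimes m}$. The pair $(X,B)$ is locally trivial over $C$, and the
K\"unneth formula and the Leray spectral sequence give
\begin{equation}
\label{eq:kummer}
H^{q+m}(X,B;E_h)\cong H^q(C;V^{\otimes m}\otimes_\C E),
\end{equation}
where $\gamma$ acts on the coefficients by $\exp\big(\kappa_\ast\gamma\cdot(D+Ns)\big)$.

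\subsection{Graphic arrangements}
\label{subsec:graphic}
Let $\Gamma_m$ be the following graph. Start with a triangle with vertices $\mathsf 0,\mathsf 1,\mathsf z$,
and add $m$ vertices $\mathsf w_i$. Join each $\mathsf w_i$ to $\mathsf 0$ by an edge, and to each of
$\mathsf 1$ and $\mathsf z$ by a path of length two. Normalizing the coordinates of $\mathsf 0$ and
$\mathsf 1$ to be $0$ and $1$ identifies the complement of its graphic arrangement with
$\C\times\C^\ast\times U_m$, for an arrangement complement $U_m\subseteq\C^{3m+1}$.

\begin{proposition}
\label{prop:graphic}
For all $d\ge2$ and $m\ge0$ there is $f\colon U_m\to\C^\ast$ such that $(U_m,f)$ is concentrated and
$\LA/(\Phi_d^{m+1})$ is a direct summand of $T(U_m,f)$. For $m\ge1$, the map $f$ is surjective on
fundamental groups.
\end{proposition}

\begin{proof}
Let $\zeta$ have order $d$. In \S\ref{subsec:kummer}, take $C=\C\sm\{0,1\}$, $c=0$, $\sigma_0=1$,
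$\sigma_1=z$, and $N=d$. The subdivision of $X$ along the $2m$ functions $w_i-1$ and $w_i-z$ is $U_m$; the
middle vertices of the paths have coordinates $w_i-u_v$. Let $f$ be as in \S\ref{subsec:subdiv}. For
$m\ge1$ it has a multiplicity equal to $1$, so $f_\ast$ is onto.

By Lemma~\ref{lem:subdiv} and \eqref{eq:kummer}, $H^\bullet(U_m;R)$ is the cohomology of
\[
\big(e^{D+ds}-1,\ 0\big)\colon V^{\otimes m}\otimes R\longrightarrow(V^{\otimes m}\otimes R)^2,
\]
placed in degrees $3m$ and $3m+1$. The operator $e^{D+ds}-1$ is the product of $D+ds$ with an invertible
operator. The operator $D+ds$ is injective, and its cokernel has a summand $R/s^e$ for each Jordan block
of $D$ of size $e$. One of these blocks has size $m+1$. By \eqref{eq:uct}, the pair is concentrated, and
$R/s^{m+1}$ is a direct summand of $\hH_{3m}(U_m)$. The structure theorem for $\LA$-modules finishes the
proof.
\end{proof}

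\subsection{Coxeter arrangements}
\label{subsec:coxeter}
Each factor $V$ above costs three dimensions. We can save one by subdividing along a single quadratic
function instead of two linear ones, and then passing to a double cover. Let
\[
U=\{(z,x,y)\in(\C^\ast)^{2m+1}: 1,z^2,x_1^2,\dots,x_m^2,y_1^2,\dots,y_m^2\text{ are pairwise distinct}\}.
\]
This is the projectivized complement of the Coxeter arrangement $\mathrm B_{2m+2}$. The coordinate $z$
makes it a fiber bundle over $C=\C\sm\{0,\pm1\}$.

\begin{theorem}
\label{thm:coxeter}
Let $m\ge1$, and let $\zeta$ have order $d\ge3$. For every sufficiently large multiple $N$ of $d$, the
function
\[
f=\Big(\frac{1-z}{1+z}\Big)^{N}\ \prod_{i=1}^m\frac{x_i^2-z^2}{z^2(y_i^2-1)}
\]
gives a pair $(U,f)$ with a Jordan block of size $m+1$ at $\zeta$ in degree $2m$.
\end{theorem}

\begin{proof}
The factor $x_1-z$ has multiplicity one, so $f_\ast$ is onto. By \ref{M3}, it suffices to find a block of
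size at least $m+1$. We verify the hypotheses of Lemma~\ref{lem:detect}\ref{d1}.

\smallskip
\emph{Step 1: a class that lifts.} In \S\ref{subsec:kummer}, take $c=1$, $\sigma_0=-z$, and $\sigma_1=z$.
Let $\wX$ be the subdivision of $X$ along the $m$ functions $\ell_i=w_i^2-z^2$. Define
$\varphi\colon U\to\wX$, over $C$, by
\[
w_i=x_i/y_i,\qquad u_i=(x_i^2-z^2)/y_i^2 .
\]
Then $u_i-\ell_i=z^2(y_i^2-1)/y_i^2$. So $\varphi$ is well defined, and $f$ is the pullback of
$h\prod_iu_i/(u_i-\ell_i)$.

Choose $v\in V^{\otimes m}$ with $D^mv=\alpha^{\otimes m}$. The vector $\sum_{j=0}^m(-Ns)^jD^{m-j}v$ is
killed by $D+Ns$ modulo $s^{m+1}$. By \eqref{eq:kummer} and Lemma~\ref{lem:subdiv}, it defines a class in
$H^{2m}(\wX;R/s^{m+1})$. Let $a\in H^{2m}(U;R/s)$ be the reduction of the pullback of this class.

\smallskip
\emph{Step 2: its restriction to a fiber.} Fix $z=3$, and let $U_z$ be the fiber of $U$. The fiber of
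$\wX$ is $S^m$, where
\[
S=\{(w,u): w\ne1,\ u\ne0,\ u\ne w^2-z^2\}
\]
carries the function $g=u/(u-w^2+z^2)$. By Lemma~\ref{lem:subdiv}, we may regard $\alpha$ as a nonzero
class in $H^2(S;R/s)$. It vanishes on the complement of the curve $w=z$, because its image in
$H^1(\C\sm\{1,z\},\{-z\};\C)$ is zero. Put
\[
\Pi=(\C\sm\{\pm z\})\times(\C\sm\{\pm1\}),\qquad F=\{(x,y)\in\Pi: xy(x-y)\ne0\},
\]
so that $U_z\subseteq F^m\subseteq\Pi^m$. The formulas of Step~1 define a map $\psi\colon F\to S$. Up to
sign, $a|_{U_z}$ is the restriction of $(\psi^\ast\alpha)^{\otimes m}$.

Since $y^2=z^2/(w^2-u)$, the map $\psi$ is a double cover of the complement in $S$ of the curves $w=0$ and
$u=w^2$. These curves are smooth, closed, connected, and disjoint. The local system $(R/s)_g$ is nontrivial
on both. On the first it has monodromy $\zeta$ around $u=0$. On the second $g=w^2/z^2$, and the monodromy
around $w=0$ is $\zeta^2\ne1$. By the Gysin sequence, removing these curves is injective on $H^2$.
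Pullback to a finite cover is injective too, so $\psi^\ast\alpha\ne0$.

The function $g\circ\psi=(x^2-z^2)/z^2(y^2-1)$ extends to $\Pi$, and it equals $1$ on the closed connected
curve $Z=\{x=zy\}\subseteq\Pi$. The class $\psi^\ast\alpha$ vanishes on $F\sm Z$, so it is a multiple of
the Gysin class of $Z\cap F$. It is therefore the restriction of a nonzero class
$\beta\in H^2(\Pi;R/s)$.

As $t-1$ is a unit of $R$, each of the two factors of $\Pi$ has $\hH_\bullet\cong R$, in degree one. Hence
$\hH_\bullet(\Pi^m)\cong R$, in degree $2m$, and $\beta^{\otimes m}$ is nonzero on a generator.

\smallskip
\emph{Step 3: the map $\hH_{2m}(U_z)\to\hH_{2m}(\Pi^m)$ is onto.} Let $G$ be the product of the group of
signed permutations of the $x_i$ with that of the $y_i$. It acts on $\Pi^m$ and preserves $f$. The
involution $x\mapsto-x$ acts by $-1$ on $\hH_1(\C\sm\{\pm z\})$, because the quotient $\C\sm\{z^2\}$ has
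$\hH_\bullet=0$. The same holds for $y\mapsto-y$. A transposition exchanges two classes of degree one, so
it acts by $-1$ on $\hH_{2m}(\Pi^m)$. Thus $G$ acts on this module by the determinant.

Consider the $G$-invariant open set
\[
Y=\{(x,y)\in\Pi^m: |x_i|>2\text{ and }0<|y_i|<2\text{ for all }i\}.
\]
On each factor, the inclusion $Y\subseteq\Pi^m$ is onto on $\pi_1$, hence on $\hH_1$. So $\hH_{2m}(Y)$ maps
onto $\hH_{2m}(\Pi^m)$, and so does its $\det$-isotypic part.

The closed set $\Delta=Y\sm U_z$ is the union of the mirrors $x_i=\pm x_j$ and $y_i=\pm y_j$ with
$i\ne j$. Each of its points is fixed by a reflection, which acts trivially on the stalk of the
coefficient system. So the $\det$-isotypic part of the direct image of this system on $\Delta/G$ is zero,
and the compactly supported cohomology of $\Delta$ has no $\det$-isotypic part. By Poincar\'e duality,
$\hH_\bullet(Y\sm\Delta)\to\hH_\bullet(Y)$ is an isomorphism on $\det$-isotypic parts. This proves the
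claim. With Step~2, it shows that $a$ is nonzero on the image of $\hH_{2m}(U_z)$ in $\hH_{2m}(U)$.

\smallskip
\emph{Step 4: this image is torsion.} A loop in $C$ around $1$ acts on the finitely generated module
$\hH_{2m}(U_z)$ by $t^{\pm N}\theta$, where the module and the automorphism $\theta$ do not depend on $N$.
The image is a quotient of the cokernel of $t^{\pm N}\theta-1$. This cokernel is torsion unless $t^{\mp N}$
is an eigenvalue of $\theta$ over the fraction field of $R$, which happens for only finitely many $N$.
\end{proof}

\begin{corollary}
\label{cor:sharp}
The bound \ref{M3} is attained for all $0\le k\le2n-2$. For $k<n$ it is attained by an arrangement
complement.
\end{corollary}

\begin{proof}
Suppose first that $n=k+1$. For $k=0$ any pair will do, since $H_0(U^f)=\LA/(t-1)$. For even $k\ge2$, use
Theorem~\ref{thm:coxeter}. For odd $k$, multiply the example in degree $k-1$ by $L_2$ and use
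\eqref{eq:kunneth}. If $n>k+1$, multiply further by $\C^{n-k-1}$. Finally, if $k\ge n$, put $k'=2n-2-k$,
and multiply the example of degree $k'$ and dimension $k'+1$ by $\mathbb P^{k-n+1}$. The product has
dimension $n$, and the block reappears in degree $k'+2(k-n+1)=k$.
\end{proof}

\section{Positive multiplicities}
\label{sec:positive}

We now construct large blocks when all multiplicities are positive. A gap in the weights of a pair $(X,B)$
makes a class lift, whatever the function $Q$ may be (\S\ref{subsec:gap}). We exhibit pairs with
arbitrarily wide gaps (\S\ref{subsec:paths}), and then subdivide them (\S\ref{subsec:blocks}).

We use the following facts from Saito's theory \cite{Sa}. Inverse images, direct images, and extensions by
zero lift to the derived categories of mixed Hodge modules. On a smooth variety, the mixed Hodge modules
whose underlying complex is a shifted local system are the admissible variations of mixed Hodge structure.
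On a point they are mixed Hodge structures, and there each functor $W_j$ is exact.

\subsection{Gaps in the weights}
\label{subsec:gap}
Let $\KK_j$ be the local system on $\C^\ast$ with fiber $\Q[s]/s^j$ and monodromy $e^s$. It is the
truncated logarithm sheaf, which also underlies the Hodge theory of Alexander modules \cite{EGHMW,EHMW}. It
is an admissible variation of mixed Hodge structure, with $\KK_1=\Q(0)$ and with exact sequences
\[
0\to\Q(j)\to\KK_{j+1}\to\KK_j\to0 .
\]

\begin{lemma}
\label{lem:gap}
Let $B$ be a closed subvariety of a smooth variety $X$, and suppose that $W_{2r-2}H^{k+1}(X,B)=0$. Then,
for every regular map $Q\colon X\sm B\to\C^\ast$, every class in $W_0H^k(X,B)$ lifts to
$H^k(X;\iota_!Q^\ast\KK_r)$.
\end{lemma}

\begin{proof}
There are exact sequences of mixed Hodge structures
\[
H^k(X;\iota_!Q^\ast\KK_{j+1})\to H^k(X;\iota_!Q^\ast\KK_j)\to H^{k+1}(X,B)(j).
\]
Apply $W_0$. The last term becomes $W_{2j}H^{k+1}(X,B)$, which vanishes for $1\le j\le r-1$. So the first
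map is onto on $W_0$ for these $j$.
\end{proof}

\subsection{Truncated path spaces}
\label{subsec:paths}
We recall a theorem of Beilinson \cite[Prop.~3.4]{DG}. Let $Y$ be a smooth connected curve with two points
$y\ne y'$, and let
\[
Z=\{x_1=y\}\cup\{x_1=x_2\}\cup\dots\cup\{x_{m-1}=x_m\}\cup\{x_m=y'\}\subseteq Y^m .
\]
Then $H_q(Y^m,Z)=0$ for $q<m$. Moreover, sending a path $\gamma$ from $y$ to $y'$ to the singular simplex
$(\tau_1\le\dots\le\tau_m)\mapsto(\gamma(\tau_1),\dots,\gamma(\tau_m))$ induces an isomorphism
\begin{equation}
\label{eq:beilinson}
\Q[\pi_1(Y;y,y')]\big/I^{m+1}\Q[\pi_1(Y;y,y')]\ \cong\ H_m(Y^m,Z),
\end{equation}
where $I$ is the augmentation ideal of $\Q[\pi_1(Y,y')]$.

As $y'$ varies, these groups form a local system whose fiber is, up to order $m$, a free module over the
group ring of $Y$. This freeness is the source of the gap. However, the point $y'=y$ must be removed, and
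the loop around it acts trivially. We repair this by taking a tensor product over many base points.

Fix $r\ge2$, and put $m=r-1$ and $k=rm$. Let
\[
C=\C\sm\{1,\dots,r\},\qquad C_i=C\cup\{i\},\qquad X=C\times C_1^m\times\dots\times C_r^m ,
\]
with coordinates $z$ and $x_{ij}$, for $1\le i\le r$ and $1\le j\le m$. Put $x_{i0}=i$ and $x_{i,m+1}=z$,
and define
\[
\ell_{ij}=x_{i,j+1}-x_{ij}\qquad(1\le i\le r,\ 0\le j\le m).
\]
For each $i$, the sum $\sum_j\ell_{ij}=z-i$ has no zero on $X$, and any $m$ of the $\ell_{ij}$ have
independent differentials in $x_{i1},\dots,x_{im}$. So these $r^2$ functions are transverse. Let
$B\subseteq X$ be the union of their zero sets.

\begin{proposition}
\label{prop:gap}
We have $H^q(X,B)=0$ for $q<k$, and $\chi(X,B)\ne0$. Moreover,
\[
W_0H^k(X,B)\ne0\qquad\text{and}\qquad W_{2r-2}H^{k+1}(X,B)=0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the curve $C$.} The pair $(X,B)$ is locally trivial over $C$: move $z$ by an
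isotopy supported in a small disk, and apply the isotopy to all coordinates. The fiber over $z$ is the
product of the pairs $(C_i^m,Z_i)$ of Beilinson's theorem, with $y=i$ and $y'=z$.

An intersection of $p\le m$ of the $m+1$ components of $Z_i$ is a copy of $C_i^{m-p}$, and the
intersection of all of them is empty. So the Mayer--Vietoris spectral sequence converging to
$H^\bullet(C_i^m,Z_i)$ has
\[
E_1^{p,q}=H^q(C_i^{m-p})^{\oplus\binom{m+1}{p}}\qquad(0\le p\le m).
\]
This term is pure of type $(q,q)$, is constant as $z$ varies, and vanishes for $p+q>m$. The row $q=0$ is
the augmented cochain complex of the boundary of an $m$-simplex. With Beilinson's theorem, it follows that
$H^\bullet(C_i^m,Z_i)$ lies in degree $m$. It forms a local system $\PP_i$ on $C$ with the following
property:
\begin{itemize}[leftmargin=2.2em]
\item[$(\ast)$] The weights are even and nonnegative, the graded pieces of $W_\bullet$ are constant of
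Tate type, and $W_0$ has rank one.
\end{itemize}
By the K\"unneth formula, the direct image of $\iota_!\Q$ on $C$ is $\PP[-k]$, where
$\PP=\PP_1\otimes\dots\otimes\PP_r$. This admissible variation also satisfies $(\ast)$, and
\[
H^{k+q}(X,B)\cong H^q(C;\PP)
\]
as mixed Hodge structures. This gives the vanishing below degree $k$. It gives $\chi(X,B)\ne0$, because
$\chi(C)=1-r$. It also gives $W_0H^k(X,B)\supseteq H^0(C;W_0\PP)\ne0$.

\smallskip
\emph{Step 2: the monodromy of $\PP$.} The group $\pi_1(C)$ is free on meridians $g_1,\dots,g_r$, and
$\pi_1(C_i)$ is its quotient by $g_i$. Let $\mathfrak f$ be the free Lie algebra over $\Q$ on generators
$e_1,\dots,e_r$ of degree one, and let $\mathfrak f_i=\mathfrak f/(e_i)$. Write $\UU$ for the enveloping
algebra. By \eqref{eq:beilinson} and the Magnus expansion $g_p\mapsto\exp(e_p)$, the fiber of $\PP_i$ is
dual to
\[
M^{(i)}=\UU(\mathfrak f_i)/\UU(\mathfrak f_i)_{>m},
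\]
on which $g_p$ acts by left multiplication by $\exp(e_p)$. So the fiber $V$ of $\PP$ is dual to the graded
$\mathfrak f$-module $M=\bigotimes_iM^{(i)}$. Write $V=\bigoplus_qV_q$, with $V_q$ dual to $M_q$. Then
$g_p$ acts on $V$ by $\exp(e_p)$, and $e_pV_q\subseteq V_{q-1}$.

By $(\ast)$, the augmentation ideal $I$ of $\Q[\pi_1(C)]$ lowers weights by two. Hence $W_{2q}\PP_i$ is
killed by $I^{q+1}$, so its elements vanish on $I^{q+1}M^{(i)}=M^{(i)}_{>q}$. Taking tensor products, we
obtain
\begin{equation}
\label{eq:WV}
W_{2q}V\subseteq V_{\le q}.
\end{equation}

\smallskip
\emph{Step 3: $M$ is free in degrees less than $r$.} Let
$\mathfrak g=\mathfrak f_1\times\dots\times\mathfrak f_r$, and let $\mathfrak h$ be the image of the
diagonal map $\mathfrak f\to\mathfrak g$. The kernel of this map is spanned by the multihomogeneous
elements that involve all $r$ generators, so it vanishes in degrees less than $r$. Hence
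$\UU(\mathfrak f)\to\UU(\mathfrak h)$ is bijective in these degrees. So is the projection
$\UU(\mathfrak g)=\bigotimes_i\UU(\mathfrak f_i)\to M$, since $m=r-1$. By the Poincar\'e--Birkhoff--Witt
theorem, $\UU(\mathfrak g)$ is a free graded left $\UU(\mathfrak h)$-module. Thus $M$ agrees with a free
$\UU(\mathfrak f)$-module in degrees less than $r$.

As $\UU(\mathfrak f)$ is the free associative algebra, the map
\[
(M_{q-1})^r\to M_q,\qquad (v_1,\dots,v_r)\mapsto\textstyle\sum_pe_pv_p,
\]
is therefore injective for $1\le q\le r-1$. Dually, $v\mapsto(e_pv)_p$ maps $V_q$ onto $(V_{q-1})^r$ for
these $q$. These are the graded pieces of the filtered map
\begin{equation}
\label{eq:onto}
V_{\le r-1}\to(V_{\le r-2})^r,\qquad v\mapsto\big((g_p-1)v\big)_p ,
\end{equation}
so this map is onto.

\smallskip
\emph{Step 4: the gap.} The group $H^1(C)$ is pure of weight two. By $(\ast)$, the weights of
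$H^1(C;\PP/W_{2r-4}\PP)$ are therefore at least $2r$. Hence $W_{2r-2}H^1(C;\PP)$ lies in the image of
$H^1(C;W_{2r-4}\PP)$. A class in this image is represented by a cocycle whose values on $g_1,\dots,g_r$
lie in $W_{2r-4}V$, and so in $V_{\le r-2}$, by \eqref{eq:WV}. Such a cocycle is a coboundary, because
\eqref{eq:onto} is onto.
\end{proof}

\subsection{The arrangements}
\label{subsec:blocks}
The subdivision $U=\wX$ of $X$ along the $\ell_{ij}$ is the complement of an essential arrangement in
$\C^n$, where $n=k+1+r^2=2r^2-r+1$. Given $d\ge2$, call a choice of multiplicities \emph{$d$-adapted} if
they are all positive and have the following residues modulo $d$.

\smallskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
\hline
\textit{hyperplane} & $z=p$ & $x_{ij}=p\ \ (p\ne i)$ & $u_{ij}=0$ & $u_{ij}=\ell_{ij}$\\
\hline
\textit{multiplicity modulo $d$} & $0$ & $0$ & $1$ & $-1$\\
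\hline
\end{tabular}
\end{center}

\begin{theorem}
\label{thm:positive}
For every $d$-adapted choice of multiplicities, the pair $(U,f)$ is concentrated. In degree $n-1$, it has
a Jordan block of size at least $r$ at every $d$-th root of unity $\zeta\ne1$.
\end{theorem}

\begin{proof}
The function $Q$ of \S\ref{subsec:subdiv} is a $d$-th power, so $(R/s^j)_Q\cong Q^\ast\KK_j\otimes\C$.
Lemma~\ref{lem:subdiv} gives isomorphisms
\[
H^{q+r^2}(U;R/s^j)\cong H^q(X;\iota_!Q^\ast\KK_j)\otimes\C ,
\]
compatible with reduction in $j$. For $j=1$, Proposition~\ref{prop:gap} shows that $\chi(U)\ne0$ and that
$H^{n-2}(U;R/s)=0$. With Lemma~\ref{lem:vanish}, the pair is concentrated. By Proposition~\ref{prop:gap}
and Lemma~\ref{lem:gap}, some nonzero class in $H^{n-1}(U;R/s)$ lifts to $H^{n-1}(U;R/s^r)$. Now apply
Lemma~\ref{lem:detect}\ref{d2}.
\end{proof}

\begin{example}
\label{ex:small}
For $r=d=2$, we obtain twelve hyperplanes in $\C^7$ and the polynomial
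\[
f=\big[(z-1)(z-2)(x-2)(y-1)\big]^2\,u_1u_2u_3u_4\,(u_1-x+1)(u_2-z+x)(u_3-y+2)(u_4-z+y).
\]
The space $H_6(U^f)$ is finite-dimensional, and the monodromy on it is not semisimple at $-1$.
\end{example}

\section{Realization and formality}
\label{sec:real}

We assemble the examples into a proof of Theorem~\ref{thmx:real} (\S\ref{subsec:real}), and then derive
the three parts of Corollary~\ref{corx:formal} (\S\ref{subsec:formal}).

\subsection{The realization theorem}
\label{subsec:real}

\begin{theorem}
\label{thm:real}
Conditions \ref{A1}, \ref{A2}, and \ref{A3} of Theorem~\ref{thmx:real} are equivalent. In \ref{A2} and
\ref{A3}, the arrangement can be defined over $\Z$.
\end{theorem}

\begin{proof}
A finite-dimensional submodule of an Alexander module lies in its torsion, and condition \ref{A1} passes
to submodules. So each of \ref{A2} and \ref{A3} implies \ref{A1}, by \ref{M1} and \ref{M2}.

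Assume \ref{A1}. Then $P$ is a direct sum of modules $\LA/(t-1)$ and $\LA/(\Phi_d^r)$ with $d\ge2$. By
Lemma~\ref{lem:product}\ref{p1}, it suffices to realize each of these in $T(U,f)$ for a concentrated pair.
Indeed, products preserve the property of being essential and reduced, and an extra factor $L_2$ makes
$f_\ast$ surjective.

The module $\LA/(t-1)$ equals $T(L_2)$. Proposition~\ref{prop:graphic} realizes $\LA/(\Phi_d^r)$ as a
direct summand, which proves \ref{A2}. For \ref{A3}, we may assume that $r\ge2$, since $\LA/(\Phi_d^r)$
embeds in $\LA/(\Phi_d^e)$ for all $e\ge r$. Apply Theorem~\ref{thm:positive}, with multiplicities $2d$,
$2d$, $1$, and $2d-1$ in the four columns of the table. The resulting module $T(U,f)$ has a summand
$\LA/(\Phi_d^e)$ with $e\ge r$. Lemma~\ref{lem:product}\ref{p2} transfers this summand to a reduced
defining polynomial.
\end{proof}

\subsection{Strong formality, jump loci, and Milnor fibers}
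\label{subsec:formal}

\begin{corollary}
\label{cor:graph}
For $m\ge1$, the graph $\Gamma_m$ contains no $K_4$, and the complement of its graphic arrangement is not
strongly formal. The graph $\Gamma_1$ has six vertices.
\end{corollary}

\begin{proof}
The graph has only one triangle. Strong formality passes to retracts \cite[Lem.~5.3]{Su}, and it excludes
Jordan blocks of size greater than one \cite[Prop.~6.7]{Su}. The complement retracts onto $U_m$, which has
such a block by Proposition~\ref{prop:graphic}.
\end{proof}

\begin{corollary}
\label{cor:cone}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item \label{c1} Let $U$ be the projectivized complement of $\mathrm B_4$. There are a torsion character
$\rho$ and an integer $j$ such that the tangent cone to $\VV^2_j(U)$ at $\rho$ is strictly smaller than
$\RR^2_j(U,\rho)$.
\item \label{c2} Let $(U,f)$ be as in Example~\ref{ex:small}, and let $\rho=(-1)^{f_\ast}$. Then
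$\RR^6_1(U,\rho)=H^1(U;\C)$, while $\VV^6_1(U)$ is a proper subvariety of the character torus.
\end{enumerate}
\end{corollary}

\begin{proof}
For any pair $(U,f)$, let $\nu\in H^1(U;\Z)$ be the class of $f$, and let $\rho=\zeta^{\nu}$. Up to
homotopy, the cochain complex of $R_f$ is a direct sum of shifts of $R$ and of complexes
$R\xrightarrow{s^e}R$ with $e\ge1$. The connecting map of $0\to R/s\to R/s^2\to R/s\to0$ is, up to sign,
the cup product with $\nu$ on $H^\bullet(U;\C_\rho)$. It is nonzero only on the summands with $e=1$. So a
block of size at least two at $\zeta$ in degree $k$ implies that
\[
\nu\in\RR^k_j(U,\rho),\qquad\text{where } j=1+\operatorname{rank}H_k(U^f).
\]
On the other hand, $\lambda^\nu\notin\VV^k_j(U)$ for all but finitely many $\lambda\in\C^\ast$.

\ref{c1} Apply this to Theorem~\ref{thm:coxeter} with $m=1$. The set $\VV^2_j(U)$ is a finite union of
translated subtori \cite{BW}. If $\nu$ were in its tangent cone at $\rho$, this set would contain every
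character $\lambda^\nu$.

\ref{c2} Here $j=1$. Every $2$-adapted choice of multiplicities gives the same character $\rho$, and by
Theorem~\ref{thm:positive} its class lies in $\RR^6_1(U,\rho)$. These classes are Zariski dense in
$H^1(U;\C)$, and $\RR^6_1(U,\rho)$ is closed.
\end{proof}

\begin{corollary}
\label{cor:milnor}
For every $r$, there are a central arrangement with Milnor fiber $F$ and a class $\eta\in H^1(F;\Z)$ such
that some rational product $\langle\eta,\dots,\eta,a\rangle$ of length greater than $r$ is defined and does
not vanish.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:real}, some affine arrangement with reduced defining polynomial $f$ has a Jordan block
of size at least $r$ at $-1$. After multiplying by $L_3$ if necessary, we may assume by \eqref{eq:kunneth}
that $e=\deg f$ is odd. The cone over the arrangement is defined by $x_0^{e+1}f(x/x_0)$, so its Milnor
fiber is
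\[
F\cong\{(x,y)\in U\times\C^\ast: y^{e+1}=f(x)\}.
\]
Let $\eta$ be the class of $y\colon F\to\C^\ast$. The associated infinite cyclic cover is $U^f$, with deck
transformation $t^{e+1}$. This operator has a block of size at least $r$ at the eigenvalue $1$. By
\cite[Thm.~1.1]{LMW}, the largest size of such a block is one less than the largest length of a
nonvanishing product $\langle\eta,\dots,\eta,a\rangle$.
\end{proof}

For reduced defining polynomials, our construction controls neither the exact size of the blocks nor the
least degree in which they appear.

\begin{question}
\label{q:end}
Can ``submodule'' be replaced by ``direct summand'' in Theorem~\ref{thmx:real}\ref{A3}? Is the torsion of
$H_2(U^f)$ semisimple whenever $f$ is the reduced defining polynomial of an arrangement?
\end{question}

\begin{thebibliography}{99}

\bibitem{Br} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp.~401, Lecture
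Notes in Math. \textbf{317}, Springer, 1973, 21--44.

\bibitem{BLW} N.~Budur, Y.~Liu, and B.~Wang, \emph{The monodromy theorem for compact K\"ahler manifolds and
smooth quasi-projective varieties}, Math. Ann. \textbf{371} (2018), 1069--1086.

\bibitem{BW} N.~Budur and B.~Wang, \emph{Cohomology jump loci of quasi-projective varieties}, Ann. Sci.
\'Ec. Norm. Sup\'er. \textbf{48} (2015), 227--236.

\bibitem{CDO} D.~Cohen, A.~Dimca, and P.~Orlik, \emph{Nonresonance conditions for arrangements}, Ann. Inst.
Fourier \textbf{53} (2003), 1883--1896.

\bibitem{DG} P.~Deligne and A.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci.
\'Ec. Norm. Sup\'er. \textbf{38} (2005), 1--56.

\bibitem{DS} G.~Denham and A.~Suciu, \emph{Multinets, parallel connections, and Milnor fibrations of
arrangements}, Proc. London Math. Soc. \textbf{108} (2014), 1435--1470.

\bibitem{Du} C.~Dupont, \emph{Relative cohomology of bi-arrangements}, Trans. Amer. Math. Soc.
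\textbf{369} (2017), 8105--8160.

\bibitem{EGHMW} E.~Elduque, C.~Geske, M.~Herrad\'on Cueto, L.~Maxim, and B.~Wang, \emph{Mixed Hodge
structures on Alexander modules}, Mem. Amer. Math. Soc. \textbf{296} (2024); arXiv:2002.01589.

\bibitem{EH} E.~Elduque and M.~Herrad\'on Cueto, \emph{Eigenspace decomposition of mixed Hodge structures
on Alexander modules}, arXiv:2110.03058.

\bibitem{EHMW} E.~Elduque, M.~Herrad\'on Cueto, L.~Maxim, and B.~Wang, \emph{Alexander modules, Mellin
transformation and variations of mixed Hodge structures}, arXiv:2104.09729.

\bibitem{Ka} N.~Katz, \emph{Rigid local systems}, Ann. of Math. Stud. \textbf{139}, Princeton Univ. Press,
1996.

\bibitem{KP} T.~Kohno and A.~Pajitnov, \emph{Novikov homology, jump loci and Massey products}, Cent. Eur.
J. Math. \textbf{12} (2014), 1285--1304.

\bibitem{Lib} A.~Libgober, \emph{First order deformations for rank one local systems with a non-vanishing
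cohomology}, Topology Appl. \textbf{118} (2002), 159--168.

\bibitem{LMW} Y.~Liu, L.~Maxim, and B.~Wang, \emph{Spectral sequences, Massey products and homology of
covering spaces}, Eur. J. Math. (2026).

\bibitem{Max} L.~Maxim, \emph{Intersection homology and Alexander modules of hypersurface complements},
Comment. Math. Helv. \textbf{81} (2006), 123--155.

\bibitem{Paj} A.~Pajitnov, \emph{Massey products in mapping tori}, Eur. J. Math. \textbf{3} (2017), 34--42.

\bibitem{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990),
221--333.

\bibitem{Su-a} A.~Suciu, \emph{Hyperplane arrangements with non-formal Milnor fibers}, arXiv:2603.07301.

\bibitem{Su-b} A.~Suciu, \emph{Highly connected non-formal Milnor fibers via polyhedral products},
arXiv:2605.09254.

\bibitem{Su} A.~Suciu, \emph{Formality of finite abelian covers and Jordan blocks of the monodromy},
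arXiv:2611.25421.

\bibitem{Zu} H.~Zuber, \emph{Non-formal Milnor fibers}, Bull. London Math. Soc. \textbf{42} (2010),
905--911.

\end{thebibliography}

\end{document}
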